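\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions and Discussion}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\gcore}{gradedcore}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
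\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=16pt

\title{Cores and adjoints of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A30, 13B22, 13C40, 05E40}
\keywords{edge ideal, minimal reductions, core, adjoint ideal, residual intersection}

\begin{abstract}
We study the core of the edge ideal $I$ of an arbitrary graph on $n$ vertices, over any infinite field and without residual conditions. We prove that the monomials of the core satisfy a system of inequalities of Tutte--Berge type. As a consequence the core lies between $I^n:x_1\cdots x_n$ and $I^{n+1-2\alpha}:x_1\cdots x_n$, where $\alpha$ is the independence number. This determines the core of almost every edge ideal up to a logarithmic change in the exponent. When $I$ is normal of height $g$ we show that $\adj(I^{n-1})\subset\core(I)\subset\adj(I^g)$. We give an exact formula for connected graphs whose edge ideal is Cohen--Macaulay of dimension two. On the other hand, we prove that deciding membership in the core of an edge ideal is coNP-hard, and that the core can be smaller than the graded core.
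\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(R,\m)$ be a Noetherian local ring with infinite residue field and let $I$ be an ideal of height $g$. Following Northcott and Rees \cite{NR}, a subideal $J\subset I$ is a {\it reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$. Every reduction contains a minimal one, which is generated by $\ell$ elements, where $\ell=\ell(I)$ is the {\it analytic spread}. The {\it core} of $I$, introduced by Rees and Sally \cite{RS}, consists of the elements that lie in every reduction.

Much of the interest in the core comes from the Brian\c con--Skoda theorem. In Lipman's form \cite{L} it places the {\it adjoint}, or multiplier ideal, $\adj(I^{\ell})$ inside $\core(I)$ when $R$ is regular. The difficult problem is to prove inclusions in the opposite direction, since this requires producing reductions that avoid a given element. Huneke and Swanson \cite{HuS} and Hyry and Smith \cite{HyS1} identified the core with an adjoint for certain $\m$-primary ideals, and formulas for the core were found in \cite{CPU02,HT,PU}. For ideals of positive dimension these formulas rest on {\it residual conditions}: the bound $G_\ell$ on local numbers of generators, together with depth conditions on powers or on residual intersections.

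The core of a monomial ideal is monomial \cite[Remark~5.1]{CPU01}, and one would like to describe it combinatorially, as Howald did for the adjoint \cite{Ho}. Polini, Ulrich and Vitulli \cite{PUV} treated $0$-dimensional monomial ideals, and Smith \cite{Sm} treated strongly stable ideals of degree two that satisfy $G_\ell$. Fouli, Monta\~no, Polini and Ulrich \cite{FMPU} showed, under residual conditions, that the core is the largest monomial ideal in a general reduction. In their study of lex-segment ideals they also obtained the inclusion $\core(I)\subset\adj(I^g)$.

Edge ideals of graphs are a natural test case beyond this theory, because almost all of them fail $G_\ell$. Their cores were first studied by Fouli and Morey \cite{FM}. They proved that $\core(I)\subset\m I$ whenever $I$ has a proper reduction, that equality holds for even cycles with whiskers, and that general reductions need not suffice to compute the core. To our knowledge, $\m I$ has remained the only upper bound for an arbitrary graph.

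In this paper we show that the core of an edge ideal is in general much closer to the Brian\c con--Skoda bound. Let $I$ be the edge ideal of a graph $G$ on $n$ vertices and let $\alpha=n-g$ be the independence number of $G$. Our main result, Theorem~\ref{main}, attaches to every set of vertices an explicit inequality that holds for all monomials of $\core(I)$. These inequalities resemble the Tutte--Berge formula for matchings. We deduce in Theorem~\ref{sandwich} that for every graph
$$I^n:x_1\cdots x_n\ \subset\ \core(I)\ \subset\ I^{n+1-2\alpha}:x_1\cdots x_n,$$
and that for every normal edge ideal
$$\adj(I^{n-1})\ \subset\ \core(I)\ \subset\ \adj(I^{g}).$$
There is no hypothesis on residual intersections or on the characteristic. Almost every graph has $\alpha\le 2\log_2n$, so the two exponents in the first display are asymptotically equal. In particular, the core of almost every edge ideal begins in degree $n-O(\log n)$ (Corollary~\ref{almost all}), whereas $\m I$ begins in degree three.

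In some cases we obtain equalities. If $I$ is normal and satisfies the usual depth conditions on its powers, then $\core(I)=\adj(I^g)$ whether or not $G_\ell$ holds (Corollary~\ref{depth}). We also compute the core for every connected graph such that $R/I$ is Cohen--Macaulay of dimension two (Theorem~\ref{dim two}). We do not give an exact formula for all graphs, and our second main result explains the obstacle: deciding whether a monomial $x^Ny$ lies in the core of an edge ideal is coNP-hard (Theorem~\ref{hard}). Membership in each of the four bounds above is a matching problem and can be decided in polynomial time. Unless P${}={}$NP, no description with this property is exact for all graphs.

The proof of Theorem~\ref{main} uses two kinds of special reductions. First, although $I$ rarely satisfies $G_\ell$, it has a minimal reduction that satisfies $G_\infty$ in a suitable toric ring (Lemma~\ref{Ginfty}). We form the residual intersections of this reduction and then let its last generator vary. Second, we apply automorphisms of $R$ that preserve $I$ but not the grading. The inhomogeneous reductions obtained in this way are indispensable. Hyry and Smith \cite{HyS1,HyS2} considered the question of when the core equals the {\it graded core}, the intersection of the homogeneous reductions. Equality holds for even cycles \cite{FM}, and for ideals generated in one degree under residual conditions \cite{FMPU}. Example~\ref{graded} shows that it fails for a bipartite graph on ten vertices.

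The paper is organized as follows. Section~\ref{background} fixes notation and recalls the combinatorics of powers and adjoints. In Section~\ref{special} we construct the special minimal reduction and study its residual intersections. The main theorem is proved in Section~\ref{inequalities}, and in Section~\ref{adjoints} we compare the core with adjoints. Section~\ref{complexity} contains the hardness result.

\section{Background}\label{background}

Throughout, $k$ is an infinite field, $P=k[x_1,\ldots,x_n]$, $\m=(x_1,\ldots,x_n)$ and $R=P_\m$. We identify a homogeneous ideal of $P$ with its extension to $R$. Let $G$ be a simple graph on $\{1,\ldots,n\}$ with at least one edge. We identify an edge $\{i,j\}$ with the monomial $x_ix_j$. The edges generate the {\it edge ideal} $I=I(G)$ and span a vector space $E\cong I/\m I$. The {\it special fiber ring} of $I$ is $F=k[E]\subset P$, graded so that $F_1=E$, and $\ell=\dim F$.

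We say that a subspace $V\subset E$ is {\it base point free} if its only common zero on $\Spec F$ is the origin, that is, if $F$ is finite over $k[V]$. By \cite{NR}, an ideal $J\subset I$ of $R$ is a reduction if and only if its image in $E$ is base point free. Thus the homogeneous minimal reductions are the ideals generated by the base point free subspaces of dimension $\ell$. Since $\core(I)$ is a monomial ideal, we only need to decide which monomials it contains.

\begin{remark}\label{nakayama}
Let $\f a$ and $\f c$ be ideals with $I\f a\subset\f c$. If $\f c\subset J_0\f a$ for every homogeneous minimal reduction $J_0$, then $\f c\subset\core(I)$. Indeed, for any reduction $J$ there is such a $J_0$ inside $J+\m I$. Hence $\f c\subset J\f a+\m\f c$, and $\f c=J\f a$ by Nakayama's lemma.
\end{remark}

For $a\in\mathbb Z^n$ and a set of vertices or a subgraph $K$, we write $a(K)=\sum_{i\in K}a_i$ and let $|K|$ be the number of vertices of $K$. We put $|a|=a(G)$ and $\one=(1,\ldots,1)$. For an independent set $S$, let $N(S)$ be the set of its neighbors and let $G_S$ be the graph obtained by deleting $S\cup N(S)$. The largest size of an independent set is $\alpha=\alpha(G)$, and $g=\hgt I=n-\alpha$. For a set of vertices $U$, let $\mathcal C(U)$ be the set of connected components of $G-U$ that have at least one edge.

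Let $\beta\in\mathbb N^n$. The Tutte--Berge formula for $\beta$-matchings \cite[Theorem~31.1]{Sch} states that
\begin{equation}\label{TB}
x^\beta\in I^j\iff \beta(U)+\sum_{K\in\mathcal C(U)}\lfloor \beta(K)/2\rfloor\ge j\quad\text{for all }U.
\end{equation}
The vertices of the polyhedron of fractional vertex covers have coordinates in $\{0,\frac12,1\}$ \cite{NT}. Hence the Newton polyhedron of $I$ is cut out of the nonnegative orthant by the inequalities $w_S\ge1$, where
$$w_S(\beta)=\beta(N(S))+\tfrac12\beta(G_S)$$
and $S$ runs over the independent sets, including the empty set. Therefore
\begin{equation}\label{newton}
\begin{aligned}
x^\beta\in\ol{I^j}&\iff w_S(\beta)\ge j\quad\text{for all }S,\\
x^a\in\adj(I^j)&\iff w_S(a+\one)>j\quad\text{for all }S.
\end{aligned}
\end{equation}
The second line is Howald's theorem \cite{Ho}. We take it as the definition of the adjoint in arbitrary characteristic.

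Let $\kappa(U)$ be the number of non-bipartite components of $G-U$, and let $\kappa$ be the maximum of these numbers. Clearly $\kappa\le\alpha$. The ideal $I$ is normal if and only if $\kappa\le1$; see \cite{SVV,Vi}.

Finally, an ideal $L$ of a Noetherian ring satisfies $G_s$ if $\mu(L_\p)\le\hgt\p$ for all primes $\p\supset L$ of height less than $s$, where $\mu$ denotes the minimal number of generators. It satisfies $G_\infty$ if this holds for all primes containing $L$.

\section{A Special Minimal Reduction}\label{special}

We begin by replacing $P$ with a subring that has the same quotient field as $F$.

\begin{assumptions}\label{setup}
Assume that $G$ has no isolated vertices. Let $\Lambda$ be the lattice of all $a\in\mathbb Z^n$ such that $a(X)=a(Y)$ for every bipartite component with sides $X,Y$, and $a(K)$ is even for every non-bipartite component $K$. In each bipartite component choose a spanning tree and a vertex, called its {\it root}. In each other component choose a connected spanning subgraph with a unique cycle, which is of odd length. Orienting toward the root, or toward and around the cycle, we may write the chosen edges as $x_ix_{p(i)}$, where $i$ runs over the vertices that are not roots. By deleting leaves one at a time, one sees that their exponent vectors form a basis of $\Lambda$.

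Let $B=k[x^a\mid a\in\Lambda\cap\mathbb N^n]$, with $\deg x^a=|a|/2$. This is a tensor product of one Segre ring for each bipartite component and one second Veronese ring for each other component. It is a standard graded domain containing $F$, and it has the same quotient field as $F$. In particular $\ell=\dim B$ is the number of vertices that are not roots. By the theorems of Hochster and of Danilov and Stanley \cite[Theorem~6.3.5]{BH}, the ring $B$ is Cohen--Macaulay with graded canonical module
$$\omega=B\cap x^{\one}P.$$

Let $\p$ be a prime of $B$. The map from $B$ to an algebraic closure of the residue field of $\p$ is evaluation at some point $\zeta=(\zeta_1,\ldots,\zeta_n)$. If $\zeta$ vanishes on one side of a bipartite component, we choose it to vanish on the whole component. We call $S=\{i\mid\zeta_i\ne0\}$ the {\it support} of $\p$. It is empty only for $\p=B_+$, and it is independent if and only if $\p\supset E$. The monomials of $B$ that involve a variable outside $S$ generate a prime contained in $\p$. Computing its height one component at a time, we obtain
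\begin{equation}\label{height}
\hgt\p\ge n-|S|-b(S),
\end{equation}
where $b(S)$ is the number of bipartite components disjoint from $S$.

For every vertex $i$ that is not a root, set
$$f_i=x_i\sum_{j\in N(i)}c_{ij}x_j,\qquad c_{ij}\in k.$$
Let $V_0\subset E$ be the span of the $f_i$ and let $L=V_0B$. These elements are modeled on the logarithmic derivatives $x_i\,\partial q/\partial x_i$ used by Kouchnirenko \cite{Ko}, but we do not require $c_{ij}=c_{ji}$.
\end{assumptions}

\begin{lemma}\label{general c}
For a general choice of $c=(c_{ij})$, the space $V_0$ is base point free of dimension $\ell$, and the quotient field of $F$ is separable over that of $k[V_0]$.
\end{lemma}

\begin{proof}
Fix a nonempty set of edges $\tau$, viewed as a subgraph without isolated vertices. Consider the points $z$ of $\Spec F$ at which exactly the edges of $\tau$ are nonzero. They form a set of dimension at most $r=\dim k[\tau]$, and $r$ is the number of vertices of $\tau$ minus the number of its bipartite components. Distinct roots in $\tau$ lie in distinct bipartite components of $\tau$, so at least $r$ vertices of $\tau$ are not roots. For these vertices the equations $f_i(z)=0$ are nontrivial linear conditions on disjoint sets of coefficients. Hence the pairs $(z,c)$ with $f_i(z)=0$ for all $i$ form a set whose dimension is at most that of the space of coefficients. Since $z$ can be rescaled, every nonempty fiber over that space has positive dimension. Thus the general fiber is empty, and $V_0$ is base point free. It then has dimension $\ell$.

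Separability means that the differentials $df_i$ are linearly independent over the quotient field of $F$. This is an open condition on $c$. It holds for $f_i=x_ix_{p(i)}$, because these $\ell$ monomials generate that field.
\end{proof}

From now on $c$ is fixed as in Lemma~\ref{general c}. In particular $L$ and $EB$ have the same radical.

\begin{lemma}\label{Ginfty}
Let $\p\supset L$ be a prime of $B$ with support $S$. Then $L_\p$ contains every edge that meets $N(S)$, and $\mu(L_\p)\le\hgt\p$. Thus $L$ satisfies $G_\infty$.
\end{lemma}

\begin{proof}
The set $S$ is independent. Write $N=N(S)$ and let $\f n\subset B_\p$ be generated by the edges that meet $N$. Given $j\in N$, choose a neighbor $s\in S$ of $j$ and a vertex $s'\in S$ with $x_sx_{s'}\in B$. For every neighbor $i$ of $j$ we have $x_ix_{s'}\in B$ and
\begin{equation}\label{ratio}
x_jx_i=(x_jx_s)\,\frac{x_ix_{s'}}{x_sx_{s'}}.
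\end{equation}
Hence $\f n$ is generated by $|N|$ elements.

The $f_i$ with $i\in S\cup N$ lie in $\f n$, and we claim that they generate it. Otherwise they are killed by a nonzero linear form $\eta$ on $\f n/\p\f n$. By \eqref{ratio} there are scalars $\eta_j$ with $\eta(x_jx_i)=\eta_j\zeta_i$ for all $j\in N$ and all neighbors $i$ of $j$. Consider the point whose coordinates are $\zeta_i/t$ for $i\in S$, $t\eta_j$ for $j\in N$, and $0$ elsewhere. The values of the edges at this point are polynomials in $t$, so setting $t=0$ gives a point $z$ of $\Spec F$. An edge $e$ joining $S$ to $N$ takes the value $\eta(e)$ at $z$, and all other edges vanish at $z$. Also $\eta$ vanishes on the edges that meet $N$ but not $S$. Therefore $z$ is not the origin and all $f_i$ vanish at $z$. This contradicts Lemma~\ref{general c} and proves the claim.

It follows that $L_\p=\f n+(f_i\mid i\notin S\cup N)$. At least $b(S)$ roots lie outside $S\cup N$, so $\mu(L_\p)\le n-|S|-b(S)$. Now apply \eqref{height}.
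\end{proof}

Next we show how one reduction satisfying $G_\infty$ produces reductions that avoid a given element. The statement does not involve graphs. The maps into canonical modules of residual intersections that appear in the proof are of the kind constructed by Eisenbud and Ulrich \cite[Section~4]{EU}. The last step is a Cayley--Bacharach argument; the relation between this property and cores was found by Fouli, Polini and Ulrich \cite{FPU}.

\begin{theorem}\label{residual}
Let $B$ be any standard graded Cohen--Macaulay domain of dimension $d\ge1$ over $k$, with graded canonical module $\omega$. Let $V_0\subset E\subset B_1$ be subspaces with $\dim V_0=d$. Assume that $k[E]$ is finite over $k[V_0]$, that $k[E]$ and $B$ have the same quotient field, that this field is separable over $k(V_0)$, and that $L=V_0B$ satisfies $G_\infty$. For $1\le i\le d-1$ let $\f b_i$ be a homogeneous ideal such that $(\f b_i)_\p\subset L_\p$ for all primes $\p$ of height $i$. Set
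$$M=\f b_1\cdots\f b_{d-1}\omega:_\omega B_+^\infty.$$
Then for every nonzero $\xi\in\omega_d$ there is a subspace $V\subset E$ of dimension $d$ such that $k[E]$ is finite over $k[V]$ and $\xi\notin VM$.
\end{theorem}

\begin{proof}
Choose a general basis $a_1,\ldots,a_{d-1},b$ of $V_0$. Set $\f a_i=(a_1,\ldots,a_i)$, $\f k_i=\f a_i:L^\infty$ and $A=B/\f k_{d-1}$. We may assume the following.
\begin{enumerate}[(i)]
\item The scheme $Z=\Proj A$ is nonempty and \'etale over $k$, the element $\xi$ generates $\omega$ at the points of $Z$, and the linear system $E$ separates the points of $Z(\ol k)$.
\item For $i\le d-1$ the ideal $\f k_i$ is unmixed of height $i$, the element $b$ is regular modulo $\f k_i$, and $a_i$ is regular modulo $\f k_{i-1}$.
\item $(\f a_i)_\p=L_\p$ for all primes $\p\supset L$ of height at most $i$.
\end{enumerate}
Indeed, $Z$ is a general fiber of the dominant separable rational map $\Proj B\dashrightarrow\mathbb P^{d-1}$ given by $V_0$. It therefore lies in any prescribed dense open set, and (i) follows. Outside the zero set of $L$, general elements of $V_0$ cut the dimension down by one each. Since $B$ is Cohen--Macaulay, this gives (ii). For (iii), the part of the zero set of $L$ where $L$ needs exactly $\mu$ generators has codimension at least $\mu$. If $\mu\le i$, then at each of its points the $i$-tuples in $V_0$ that fail to generate $L$ have codimension $i-\mu+1$. So a general $i$-tuple fails only in codimension at least $i+1$.

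Let $\f l_i=\f k_{i-1}+(a_i)\subset\f k_i$ and put
$$\Omega_i=\Ext^i_B(B/\f k_i,\omega),\qquad \Omega_i'=\Ext^i_B(B/\f l_i,\omega).$$
If $\f c\subset\f l_i$ is generated by a regular sequence of length $i$, then $\Ext^i_B(-,\omega)$ agrees with $\Hom_B(-,\omega/\f c\omega)$ on $B/\f c$-modules. Hence the associated primes of $\Omega_i'$ have height $i$, and $\Omega_i$ is the annihilator of $\f k_i$ in $\Omega_i'$. Moreover $\Omega_i\subset(\Omega_i)_b=(\Omega'_i)_b$. Multiplication by $a_i$ on $B/\f k_{i-1}$ yields a connecting homomorphism
$$\delta_i:\Omega_{i-1}\longrightarrow\Omega_i'$$
that lowers degrees by one. It is surjective after inverting $b$, since $(B/\f k_{i-1})_b$ is Cohen--Macaulay. Composing these maps, we obtain $\theta_i:\omega\to(\Omega_i)_b$, which lowers degrees by $i$ and whose image generates $(\Omega_i)_b$ over $B_b$.

We claim that if $w\in\omega$ lies in $(\f b_1\cdots\f b_i\omega)_\p$ for all primes $\p$ of height at most $i$, then $\theta_i(w)\in\Omega_i$. This is clear for $i=0$. By induction $\theta_{i-1}$ maps both $w$ and $\f b_1\cdots\f b_{i-1}\omega$ into $\Omega_{i-1}$. Thus $w'=\delta_i\theta_{i-1}(w)$ is an element of $\Omega_i'$, and it lies in $(\f b_i\Omega_i')_\p$ for every prime $\p$ of height $i$. If $\p\not\supset L$, then $(\f k_i)_\p=(\f l_i)_\p$ annihilates $(\Omega'_i)_\p$. If $\p\supset L$, then $(\f b_i)_\p\subset L_\p\subset(\f l_i)_\p$ by (iii), so $w'$ vanishes at $\p$. Hence $\f k_iw'$ vanishes at every associated prime of $\Omega'_i$. Therefore $\f k_iw'=0$ and $w'\in\Omega_i$, as claimed.

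Write $\theta=\theta_{d-1}$ and $\Omega=\Omega_{d-1}$. The claim shows that $\theta(M)\subset\Omega$. Now $\Omega$ is the graded canonical module of the one-dimensional Cohen--Macaulay ring $A$, and $b$ is a parameter of $A$. So $\Omega_b/\Omega=H^1_{A_+}(\Omega)$ is the graded dual of $A$ and is nonzero in degree $0$. Choose a nonzero linear form $\rho$ on $[\Omega_b]_0$ that vanishes on $[\Omega]_0$. Let $C=[A_b]_0$ be the coordinate ring of $Z$. By (i), the element $\theta(\xi)/b$ generates $[\Omega_b]_0$ over $C$. Hence
$$\gamma(y)=\rho\bigl(y\,\theta(\xi)/b\bigr)$$
is a nonzero linear form on $C$. As $C$ is \'etale, $\gamma(y)=\sum_{z\in Z(\ol k)}\gamma_z\,y(z)$ for some $\gamma_z\in\ol k$, not all zero.

For $q\in E$ let $V_q$ be the span of $a_1,\ldots,a_{d-1},q$. The conditions that $k[E]$ be finite over $k[V_q]$ and that $q/b$ be a unit of $C$ are open, and they hold for $q=b$. Suppose that $\xi\in V_qM$ for every such $q$. Then $\theta(\xi)=q\,\theta(w)$ for some $w\in M_{d-1}$, and therefore
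$$\sum_z\frac{\gamma_z}{(q/b)(z)}=\gamma(b/q)=\rho(\theta(w))=0.$$
This is an identity of rational functions of $q$. By (i) the denominators are pairwise nonproportional linear forms in $q$. Comparing poles gives $\gamma_z=0$ for all $z$, a contradiction.
\end{proof}

\section{Cores of Edge Ideals of Arbitrary Graphs}\label{inequalities}

We now translate Theorem~\ref{residual} into inequalities for the monomials of the core.

\begin{notation}\label{mh}
Let $K$ be a connected subgraph of $G$ with at least one edge and let $a\in\mathbb N^n$. If $K$ is not bipartite, set
$$m_K(a)=\Bigl\lceil\frac{a(K)+|K|}{2}\Bigr\rceil,\qquad h(K)=|K|-\alpha(K).$$
If $K$ is bipartite with sides $X$ and $Y$, set
$$m_K(a)=\max\{a(X)+|X|,\ a(Y)+|Y|\},\qquad h(K)=|K|-\alpha'(K).$$
Here $\alpha'(K)$ is the largest size of an independent set of $K$ that meets both sides, and $\alpha'(K)=1$ if there is no such set.
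\end{notation}

\begin{proposition}\label{homogeneous}
Assume that $G$ has no isolated vertices and that $\sum_Km_K(a)\le\sum_Kh(K)$, where $K$ runs over the components of $G$. Then some homogeneous minimal reduction of $I$ does not contain $x^a$.
\end{proposition}

\begin{proof}
We use the notation of \ref{setup}. Put $j=\sum m_K(a)$ and $h=\sum h(K)$. By the definition of $m_K$, there is a monomial multiple $f$ of $x^a$ with $fx^\one\in B_j$. By \eqref{height} we have $h\le\hgt L\le\ell$. In view of Lemmas~\ref{general c} and~\ref{Ginfty}, we may apply Theorem~\ref{residual} with $d=\ell$, with $\f b_i=B$ for $i<h$, and with $\f b_i=L$ for $i\ge h$. Then $L^{\ell-h}\omega\subset M$. Let $u$ be the $(\ell-j)$-th power of a nonzero element of $V_0$, so that $u\omega\subset M$. Let $V$ be the subspace that the theorem provides for $\xi=ufx^\one\in\omega_\ell$.

Suppose that $f=\sum p_iv_i$ with $p_i\in P$ and $v_i\in V$. The $v_i$ have degree zero for the grading of $P$ by $\mathbb Z^n/\Lambda$. Taking homogeneous components, we may assume that $p_ix^\one\in B$, and hence $p_ix^\one\in\omega$. Then $\xi\in Vu\omega\subset VM$, a contradiction. Thus the minimal reduction $VP$ contains neither $f$ nor $x^a$.
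\end{proof}

The next theorem is our main result.

\begin{theorem}\label{main}
Let $I$ be the edge ideal of any graph $G$ and let $x^a\in\core(I)$. Then for every set of vertices $U$,
$$a(U)+\sum_{K\in\mathcal C(U)}m_K(a)\ >\ \sum_{K\in\mathcal C(U)}h(K).$$
\end{theorem}

\begin{proof}
If $\mathcal C(U)$ is empty, then $U$ is a vertex cover, and $a(U)>0$ because $x^a\in I$. Otherwise let $H$ be the union of the members of $\mathcal C(U)$, let $S$ be the set of isolated vertices of $G-U$, and fix an edge $e$ of $H$. Write $x^a=f_Uf_Sf_H$ according to this partition of the vertices, and put $x^{a'}=e^{a(U)}f_H$. Multiplying by $e$ raises one of the numbers $m_K$ by one and leaves the others unchanged. So $\sum m_K(a')=a(U)+\sum m_K(a)$.

Suppose that the inequality fails. By Proposition~\ref{homogeneous} there is a homogeneous reduction $J_H$ of $I(H)$, in the variables of $H$, with $x^{a'}\notin J_H$. The ideal $J$ generated by $J_H$ and by all edges that meet $U$ is a reduction of $I$.

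Let $\varphi$ be the automorphism of $R$ with $\varphi(x_u)=x_u+e$ for $u\in U$ that fixes the other variables. It fixes $e$ and is the identity modulo $e$. Hence $\varphi(I)=I$, and so $\varphi$ preserves $\core(I)$. It follows that $\varphi(x^a)\in J$. Setting $x_u=0$ for all $u\in U$, we find that $f_Sx^{a'}\in J_HR$. Since $f_S$ involves no variable of $H$, it is regular modulo $J_HR$. Thus $x^{a'}\in J_H$, a contradiction.
\end{proof}

\begin{remark}
For a cycle $K$ of length $2r$ and an edge $x^a$ we have $m_K(a)=h(K)=r+1$. So the case $U=\emptyset$ gives $\core(I)\subset\m I$, which is an equality by \cite[Theorem~4.6]{FM}. The graph of \cite[Example~4.8]{FM} is a square with a path $x_4x_5,x_5x_6$ attached. There $U=\{5\}$ shows that $x_5x_6^N\notin\core(I)$ for all $N$. The inequalities are not sufficient in general. For a square with one whisker they are satisfied by the whisker, which is not in the core.
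\end{remark}

The following example shows that Theorem~\ref{main} is false for the graded core.

\begin{example}\label{graded}
Let $G$ consist of two squares with consecutive vertices $x_1,\ldots,x_4$ and $y_1,\ldots,y_4$, together with the edges $zx_1$, $zy_1$ and $wz$. Then
$$w^2zx_1x_2\in\gcore(I)\setminus\core(I).$$
\end{example}

\begin{proof}
For $U=\{z\}$ the inequality of Theorem~\ref{main} reads $1+3+2>3+3$. So the monomial is not in the core.

Let $J=VP$ be a homogeneous minimal reduction. Since $G$ has $11$ edges and $\ell=9$, the space $W=E/V$ has dimension two. Write $[e]$ for the class of an edge in $W$. The relations of $F$ are generated by the binomials of the two squares \cite{Vi}. Hence $A=F/VF=\Sym(W)/(Q,Q')$, where
$$Q=[x_1x_2][x_3x_4]-[x_1x_4][x_2x_3]$$
and $Q'$ is the same expression in the $y_i$. As $A$ is Artinian, $Q$ and $Q'$ are coprime, and $A$ is Gorenstein with socle $A_2$. We view $P/J$ as an $A$-algebra.

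The elements $x_1,x_3$ satisfy $[x_2x_3]x_1=[x_1x_2]x_3$ and $[x_3x_4]x_1=[x_1x_4]x_3$. The matrix of these relations has determinant $\pm Q$. Its cokernel over $\Sym(W)$ is Cohen--Macaulay with Hilbert series $2/(1-t)$, and modulo the regular element $Q'$ it has Hilbert series $2+2t$. Therefore $A_2x_1=0$ in $P/J$, and likewise $A_2y_1=0$.

Put $q=[wz]$. It suffices to show that $wqW=0$ in $P/J$. If $[zx_1]\ne0$, then $A_2=W[zx_1]$, so $wqW\subset wA_2=Wqx_1=0$. The case $[zy_1]\ne0$ is the same. If both classes are zero, then $qx_1=qy_1=0$, so $q$ annihilates $[x_1x_2]$, $[x_1x_4]$, $[y_1y_2]$ and $[y_1y_4]$ in $P/J$. These classes span $W$, since otherwise $Q$ and $Q'$ would have a common factor. Thus $qW=0$ in $P/J$.
\end{proof}

\section{The Core and Adjoints}\label{adjoints}

To bound the core from below we use the Koszul complex on a blowup, as in Lipman's proof of the Brian\c con--Skoda theorem \cite{L}. We keep track of the terms that obstruct a smaller exponent.

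\begin{lemma}\label{skoda}
Let $J\subset P$ be a homogeneous minimal reduction of $I$ and let $t\ge1$. Then $\adj(I^t)$ and $J\adj(I^{t-1})$ agree in every degree in which the modules
$$\Ext^{t+j}_P\bigl(P/\ol{I^j},P\bigr)(-2t-2j),\qquad 1\le j\le n-t,$$
all vanish.
\end{lemma}

\begin{proof}
Let $X\to\Spec P$ be the normalized blowup of $I$. It is a normal toric variety, hence Cohen--Macaulay. Let $\mathcal K$ be its relative canonical sheaf and let $\cL=I\mathcal O_X$. For $j\ge0$ we have $H^0(\cL^j)=\ol{I^j}$ and $H^0(\mathcal K\otimes\cL^j)=\adj(I^j)$. The sheaf $\cL^j$ has no higher cohomology, by Demazure's vanishing theorem \cite[Theorem~9.2.3]{CLS}. So Grothendieck duality gives
\begin{equation}\label{duality}
H^i(\mathcal K\otimes\cL^{-j})\cong\Ext^i_P\bigl(\ol{I^j},P\bigr)\qquad(j\ge0).
\end{equation}
The sheaf $\mathcal K\otimes\cL^j$ also has no higher cohomology for $j\ge0$. For $j=0$ this is \eqref{duality}. For $j>0$, use the \v Cech complex of the toric affine cover. Its part of multidegree $\beta-\one$ coincides with the part of multidegree $m\beta-\one$ for $\mathcal K\otimes\cL^{jm}$, and Serre vanishing applies for $m\gg0$.

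The $\ell\le n$ generators of $J$ generate $\cL$, so their Koszul complex on $X$ is exact. After tensoring with $\mathcal K\otimes\cL^t$, its $(i+1)$-st term is a sum of copies of $\mathcal K\otimes\cL^{t-1-i}$, with degrees shifted by $2i+2$. The last map is therefore surjective on global sections in every degree in which $H^i(\mathcal K\otimes\cL^{t-1-i})(-2i-2)$ vanishes for $1\le i\le n-1$. These modules are zero for $i\le t-1$. For $i=t-1+j$ they are the modules in the statement, by \eqref{duality}.
\end{proof}

\begin{theorem}\label{sandwich}
Let $I$ be the edge ideal of any graph on $n$ vertices. Then
$$I^n:x^\one\subset\adj(I^{n-1})\subset\core(I)\subset I^{g+1-\kappa}:x^\one\subset I^{n+1-2\alpha}:x^\one,$$
where nonpositive powers of $I$ are the unit ideal. If $I$ is normal, or more generally if $\kappa(N(S))\le1$ for every independent set $S$, then
$$\core(I)\subset\adj(I^g).$$
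\end{theorem}

\begin{proof}
The first inclusion follows from \eqref{newton}. Since $I$ is radical and not maximal, $\Ext^n_P(P/\ol I,P)=0$. So the second inclusion follows from Lemma~\ref{skoda} with $t=n-1$ and Remark~\ref{nakayama}.

Let $x^a\in\core(I)$, put $\beta=a+\one$, and let $U$ be a set of vertices. Form $U'$ by adding to $U$ one side of each bipartite $K\in\mathcal C(U)$, chosen so that its $\beta$-weight is at most $\lfloor\beta(K)/2\rfloor$. Then $\mathcal C(U')$ consists of the $\kappa(U)$ non-bipartite members of $\mathcal C(U)$. The set $U'$ together with minimum vertex covers of these components is a vertex cover of $G$, so $|U'|+\sum_{K\in\mathcal C(U')}h(K)\ge g$. Theorem~\ref{main} now gives
$$\beta(U')+\sum_{K\in\mathcal C(U')}\lceil\beta(K)/2\rceil\ge g+1.$$
Consequently
\begin{align*}
\beta(U)+\sum_{K\in\mathcal C(U)}\lfloor\beta(K)/2\rfloor&\ge g+1-\kappa(U),\\
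\beta(U)+\sum_{K\in\mathcal C(U)}\beta(K)/2&\ge g+1-\kappa(U)/2.
\end{align*}
The first inequality and \eqref{TB} show that $x^\beta\in I^{g+1-\kappa}$, and $g+1-\kappa\ge n+1-2\alpha$. The second, for $U=N(S)$ with $\kappa(U)\le1$, gives $w_S(\beta)>g$. The last assertion then follows from \eqref{newton}.
\end{proof}

We say that a property holds for {\it almost every graph} if the proportion of graphs on $\{1,\ldots,n\}$ that have it tends to $1$.

\begin{corollary}\label{almost all}
For almost every graph,
$$I^n:x^\one\subset\core(I)\subset I^{n-\lfloor4\log_2n\rfloor}:x^\one,$$
and the least degree of a monomial in $\core(I)$ lies between $n-4\log_2n$ and $n$.
\end{corollary}

\begin{proof}
Almost every graph is Hamiltonian and non-bipartite and has $\alpha\le2\log_2n$ \cite{Bo}. The inclusions follow from Theorem~\ref{sandwich}. A Hamiltonian cycle shows that $x^\one\in I^n:x^\one$. Theorem~\ref{main} with $U=\emptyset$ gives $|a|\ge n-2\alpha+1$ for every $x^a\in\core(I)$.
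\end{proof}

The depth conditions in the next statement are of the type used in \cite{PU}, where $G_\ell$ is assumed as well.

\begin{corollary}\label{depth}
Let $I$ be a normal edge ideal such that $\depth R/I^j\ge\dim R/I-j+1$ for $1\le j\le\dim R/I$. Then $\core(I)=\adj(I^g)$.
\end{corollary}

\begin{proof}
The projective dimension of $P/I^j$ is less than $g+j$ for $1\le j\le n-g$. Hence $\adj(I^g)\subset\core(I)$ by Lemma~\ref{skoda} and Remark~\ref{nakayama}. Theorem~\ref{sandwich} gives the other inclusion.
\end{proof}

\begin{remark}
Let $n\ge2\alpha\ge2$, and let $G$ be the disjoint union of a complete graph on $n-2\alpha+2$ vertices and $\alpha-1$ edges. Then $I$ is normal and $R/I$ is Cohen--Macaulay of dimension $\alpha$. Filtering by the powers of the ideal of the $\alpha-1$ edges shows that $\depth R/I^j\ge\alpha-1$ for all $j$. So $\core(I)=\adj(I^g)$, and the exponent $g$ in Theorem~\ref{sandwich} is best possible for all such $n$ and $\alpha$.
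\end{remark}

We end this section with a class for which no assumption on the powers is needed. The ring $R/I$ is Cohen--Macaulay of dimension two if and only if the complement of $G$ is connected and has no triangles. If $G$ is connected as well, then $G_\ell$ fails as soon as the complement has a vertex of degree at least four. A triangle of $G$ is {\it dominating} if every vertex of $G$ has a neighbor in it.

\begin{theorem}\label{dim two}
Let $G$ be a connected graph such that $R/I$ is Cohen--Macaulay of dimension two. Then
$$\core(I)=\begin{cases}\adj(I^{n-2})\cap\m^{n-2}&\text{if $G$ has a dominating triangle,}\\ \adj(I^{n-2})&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
Here $g=n-2$ and $n\ge4$. The graph $G_S$ is connected for $S=\emptyset$ and is complete or empty otherwise. Hence $\core(I)\subset\adj(I^{n-2})$ by Theorem~\ref{sandwich}. By \eqref{newton}, this adjoint is contained in $\m^{n-3}$.

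We apply Lemma~\ref{skoda} with $t=n-2$. The module for $j=1$ is zero because $P/I$ is Cohen--Macaulay. By local duality, the degree $D$ part of the module for $j=2$ is dual to the degree $n-D$ part of $H^0_\m(P/\ol{I^2})$. Let $x^\beta$ be a monomial that is nonzero in this local cohomology module. By \eqref{newton} we have $w_S(\beta)\ge2$ for all $S\ne\emptyset$, since $w_S$ does not involve the coordinates in $S$. Therefore $w_\emptyset(\beta)<2$, that is, $|\beta|\le3$. Taking $S=\{v\}$ gives $\beta(N(v))\ge\beta_v+1$ for every vertex $v$. If $\beta_v>0$, this forces $\beta_v=1$ and $\beta(N(v))=2$. Thus $x^\beta$ is the product of the vertices of a dominating triangle.

If there is no dominating triangle, Remark~\ref{nakayama} now gives $\adj(I^{n-2})\subset\core(I)$. In general the only possible obstruction is in degree $n-3$. Remark~\ref{nakayama} with $\f a=\adj(I^{n-3})\cap\m^{n-4}$ gives $\adj(I^{n-2})\cap\m^{n-2}\subset\core(I)$.

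It remains to assume that $\{1,2,3\}$ is a dominating triangle and to exclude each monomial $f$ of degree $n-3$. In the notation of \ref{setup}, the ring $B$ is the second Veronese subring of $P$, and $\hgt L\ge n-2$. The support of a prime $\p\supset L$ of height $n-2$ is a maximal independent set, so $L_\p=EB_\p$ by Lemma~\ref{Ginfty}. We may therefore apply Theorem~\ref{residual} with $d=n$, $\f b_{n-2}=EB$, $\f b_{n-1}=L$, and $\f b_i=B$ for $i<n-2$. Let $V$ be the subspace it provides for $\xi=x_1x_2x_3fx^\one$.

We claim that $w=x_1x_2x_3\,p\,x^\one$ lies in $M$ for every form $p\in P$ of degree $n-5$. We must check that $w\in(EL\omega)_\p$ for every prime $\p\ne B_+$, and we may assume that $\p\supset L$. Choose $v$ in the support of $\p$, say adjacent to $1$. Then $x_v^2$ is a unit of $B_\p$, and $x_vx_1\in L_\p$ by Lemma~\ref{Ginfty}. The claim follows from
$$x_v^2\,w=(x_vx_1)(x_2x_3)(x_v\,p\,x^\one).$$
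Thus $f\in VP$ would imply $\xi\in VM$. Hence $f\notin\core(I)$.
\end{proof}

\section{The Complexity of the Core}\label{complexity}

In this section we encode the satisfiability of a Boolean formula in the core of an edge ideal.

\begin{assumptions}\label{sat}
Let $\Phi$ be a formula in conjunctive normal form with $v$ variables and nonempty clauses $C_1,\ldots,C_s$. Set
$$t=2v+2,\qquad c=v+2vt,\qquad N=sc.$$
Let $G$ be the graph whose vertices are $x$, the literals $p_1,\bar p_1,\ldots,p_v,\bar p_v$, and $y_{r,j}$ for $1\le r\le s$ and $0\le j\le N$. We join $p_i$ to $\bar p_i$, and we join $y_{r,j}$ to $x$ and to each literal of $C_r$. If $Q_r$ is the ideal generated by $x$ and the literals of $C_r$, then
$$I=(p_1\bar p_1,\ldots,p_v\bar p_v)+\sum_{r,j}y_{r,j}Q_r.$$
We will test the monomial $f=x^{sN}y_{s,N}$. Put $Q=Q_1\cdots Q_s$ and consider the modules
$$M=R^v\oplus\bigoplus_{r,j}Q_r\ \subset\ T=R^{v+s(N+1)}.$$
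The map $\varepsilon:T\to R$ that sends the basis to the elements $p_i\bar p_i$ and $y_{r,j}$ carries $M$ onto $I$ and identifies $M/\m M$ with $E$. For a reduction $J$ of $I$ we write $\widetilde J=M\cap\varepsilon^{-1}(J)$.
\end{assumptions}

\begin{lemma}\label{yes}
If $\Phi$ is satisfiable, then $f\notin\core(I)$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Define $\psi:P\to k[x,x',Y_0,\ldots,Y_{sN}]$ by fixing $x$ and sending the true literals to $x'$, the false literals to $0$, and $y_{r,j}$ to $Y_{(r-1)N+j}$. Let
$$\f d=(xY_0,\ x'Y_{sN})+(xY_{j+1}-x'Y_j\mid0\le j<sN).$$
The linear form $x^i(x')^{sN-i}Y_j\mapsto\delta_{ij}$ kills the part of $\f d$ of bidegree $(sN,1)$, and it takes the value $1$ on $\psi(f)$. So $f\notin VP$, where $V=E\cap\psi^{-1}(\f d)$.

We show that $V$ is base point free. Let $z$ be a common zero of $V$ on $\Spec F$, and write $z(e)$ for the value of an edge. If $p$ is a true literal of $C_r$ and $j<N$, then $z(py_{r,j})=z(xy_{r,j+1})$. Hence
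$$z(xy_{r,j+1})^2=z(xy_{r,j+1})z(py_{r,j})=z(xy_{r,j})z(py_{r,j+1}).$$
Also $z(xy_{1,0})=0$, and $z(xy_{r,N})=z(xy_{r+1,0})$ for $r<s$. Since every clause has a true literal, induction gives $z(xy_{r,j})=0$ for all $r$ and $j$. Modulo $V$, every other edge equals zero or one of the $xy_{r,j}$. Thus $z$ is the origin.
\end{proof}

For the converse we need two statements that hold for every $\Phi$. The point of the first is that $t$ does not depend on $N$.

\begin{lemma}\label{power}
In the setting of \ref{sat}, we have $I^t\subset\core(I)$.
\end{lemma}

\begin{proof}
The normalization $\ol F\subset P$ of $F$ is Cohen--Macaulay, and its canonical module is spanned by the monomials in the relative interior of its cone \cite[Theorem~6.3.5]{BH}. Such a monomial is divisible by every $y_{r,j}$. As each edge contains at most one $y_{r,j}$, its degree in $\ol F$ is at least $s(N+1)$. So for a base point free $V$ of dimension $\ell$, the ring $\ol F/V\ol F$ vanishes above degree $\ell-s(N+1)\le2v+1$. Thus $\ol F_t=V\ol F_{t-1}$, and Remark~\ref{nakayama} gives $I^t\subset\ol F_tR\subset\core(I)$.
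\end{proof}

\begin{lemma}\label{BR}
In the setting of \ref{sat}, let $J$ be a reduction of $I$, and let $\p$ be generated by the false literals of any assignment. Then
$$Q^{N+v}M\subset Q^{N+v}\widetilde J+\p T.$$
\end{lemma}

\begin{proof}
Let $R'=R/\p$, and let $M'$ and $J'$ be the images of $M$ and $\widetilde J$ in $T/\p T$. The vertex $x$ and the true literals form an independent set. The edges that meet this set span a face of the cone of $F$, so the ring they generate is the quotient of $F$ by the remaining edges. Among the former edges a false literal occurs only in its edge $p_i\bar p_i$. This quotient is therefore the special fiber ring of the module $M'$. Since the image of $J$ in $E$ is base point free, $J'$ is a reduction of $M'$.

Let $Y\to\Spec R'$ be the normalized blowup of $QR'$. Its fibers have dimension at most $v$, because $QR'$ involves at most $v+1$ variables. The sheaves $\cL_r=Q_r\mathcal O_Y$ are invertible. For $n_r\ge0$, the sheaf $\bigotimes\cL_r^{n_r}$ has no higher cohomology by Demazure vanishing. Its global sections are $\prod Q_r^{n_r}R'$, since a product of ideals generated by variables is an intersection of powers of such ideals \cite[Lemma~3.2]{CH} and hence is integrally closed.

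As $J'$ is a reduction of $M'$, its generators define a surjection
$$\mathcal O_Y^{\mu}\longrightarrow\mathcal E=M'\mathcal O_Y=\mathcal O_Y^v\oplus\bigoplus_{r,j}\cL_r.$$
The Buchsbaum--Rim complex $\cdots\to\mathcal B_1\to\mathcal B_0\to\mathcal O_Y^\mu\to\mathcal E\to0$ of this map is exact, and $\mathcal B_i$ is a sum of copies of $(\Sym^i\mathcal E\otimes\det\mathcal E)^*$ \cite[Section~A2.6]{Ei}. Put $\mathcal N=\bigotimes\cL_r^{N+v}$. Then $\mathcal B_i\otimes\mathcal N$ is a sum of sheaves $\bigotimes\cL_r^{n_r}$ with $n_r\ge v-1-i$. Hence $H^{i+1}(\mathcal B_i\otimes\mathcal N)=0$ for $i\le v-1$. The same holds for $i\ge v$ by the bound on the fibers. Therefore $H^0(\mathcal N)^\mu\to H^0(\mathcal E\otimes\mathcal N)$ is surjective, which says that $Q^{N+v}J'=Q^{N+v}M'$.
\end{proof}

\begin{theorem}\label{hard}
In the setting of \ref{sat}, the monomial $f$ lies in $\core(I)$ if and only if $\Phi$ is not satisfiable. Consequently, over any fixed infinite field, it is coNP-hard to decide whether a monomial in two variables lies in the core of the edge ideal of a given graph.
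\end{theorem}

\begin{proof}
The size of $G$ and the degree of $f$ are polynomial in $v$ and $s$, so it suffices to prove the first assertion. By Lemma~\ref{yes} we may assume that $\Phi$ is not satisfiable. Let $J$ be a reduction of $I$ and set
$$\f q=(p_1^t\bar p_1^{\,t},\ldots,p_v^t\bar p_v^{\,t}),\qquad\f a=Q^{N+c}.$$
By Lemma~\ref{power} we have $\f q\subset J$. We first show that
\begin{equation}\label{thick}
\f aM\subset\f a\widetilde J+\f qT.
\end{equation}

There is a chain of monomial ideals $\f q=\f q_0\subset\f q_1\subset\cdots\subset\f q_m=R$ such that $\f q_i=\f q_{i-1}+(u_i)$, the monomial $u_i$ has degree at most $2vt$, and $\f q_{i-1}:u_i$ is generated by the false literals of an assignment. For one pair of literals, remove the factors of $p^t\bar p^{\,t}$ one at a time. In general, take the lexicographic product of these chains.

Fix $i$ and write $u=u_i$. Since the $Q_r$ are generated by variables,
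$$\f a:u=\sum\prod_rQ_r^{N+c-n_r},$$
where the sum is over the tuples $(n_r)$ with $u\in\prod Q_r^{n_r}$. Here $n_r\le2vt$, so $\f a:u$ is the product of $Q^{N+v}$ with an ideal. The same formula, applied to $\f aQ_r$, gives $\f aQ_r:u=(\f a:u)Q_r$. Using Lemma~\ref{BR}, we obtain
$$\f aM\cap uT=u(\f a:u)M\subset u(\f a:u)\widetilde J+u(\f q_{i-1}:u)T\subset\f a\widetilde J+\f q_{i-1}T.$$
Now $\f aM$ is a monomial submodule of $T$ that contains $\f a\widetilde J$. Hence
$$\f aM\cap\f q_iT\subset\f a\widetilde J+(\f aM\cap\f q_{i-1}T),$$
and \eqref{thick} follows by descending induction on $i$. Applying $\varepsilon$ gives $\f aI\subset\f aJ+\f q$.

Let $w$ be a monomial in $\f a$ but not in $\f q$. For each $i$, one of $p_i,\bar p_i$ has exponent less than $t$ in $w$; declare that literal false. This assignment fails some clause $C_r$, and the literals of $C_r$ have total exponent at most $vt$ in $w$. Since $w\in Q_r^{N+c}$, it is divisible by $x^{N+c-vt}$. Thus $\f a\subset(x^{N+c-vt})+\f q$. On the other hand $x^{s(N+c)}\in\f a$. Therefore
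$$x^{s(N+c)}I\subset x^{N+c-vt}J+\f q.$$
As $x$ is regular modulo $\f q$, we may cancel $x^{N+c-vt}$. Using $N=sc$, we find that
$$x^{sN-c+vt}I\subset J+\f q=J.$$
Since $c>vt$, it follows that $f=x^{sN-1}(xy_{s,N})\in J$.
\end{proof}

\end{document}
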